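# Optimal scaling of transverse optical pumping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polarization-modulated light can orient atomic spins along a magnetic field that is perpendicular to the beam. Here we determine how the best sustainable polarization scales with the ratio $\eta=\gamma/\omega_B$ of the relaxation rate to the Larmor frequency. In the spin-1 model of transverse pumping, the existing resonant scheme falls short of full polarization by $2\eta^{1/2}$ at best, to leading order. We show that detuning the same beam reduces this deficit to at most $2.73\,\eta^{2/3}$. We then prove that no intensity, spectrum or modulation of light along one transverse axis improves the exponent $2/3$. Pulsed schemes attain this exponent for every higher spin and for ideally driven alkali-metal atoms. All results are analytical.

---

Circularly polarized light can pump an atom into a stretched state that absorbs no further photons [1]. In the ideal case, the loss of polarization due to relaxation then vanishes as the pump grows stronger. Sensors with a single optical axis, however, often need spins oriented along a field perpendicular to that axis. Katz and Firstenberg achieved this by modulating the light polarization at the Larmor frequency, and measured 65% polarization in cesium [2]. Later routes to orientation without circular pumping use spin-exchange collisions [3] or microwaves [4]. To our knowledge, neither the optimum of the all-optical scheme nor a limit on such schemes has been established. General control bounds weaken as the drive grows stronger [5], and the symmetry-induced slowdown proved in Ref. [6] concerns entanglement between two systems.

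Here we find the optimal scaling of transverse pumping. We solve the spin-1 model exactly and show that a tuned light shift outperforms resonant pumping by a factor that diverges as $\eta\to0$. We then derive a bound with the same exponent for arbitrary light, and construct schemes that attain this exponent in multilevel atoms.

The obstacle is a mirror symmetry. For light traveling along $\hat x$, the reflection $x\to-x$ preserves the optical electric field and reverses the spin component $F_z$. Any optical coupling that empties $|m=-F\rangle$ therefore acts equally on the target $|m=F\rangle$, and only the magnetic field distinguishes the two. The question is how quickly the wrong state can be emptied for a given disturbance of the target.

## Results

We consider independent atoms in a field $B\hat z$, with $d$ ground sublevels obeying ($\hbar=1$)

$$\dot\rho=-i[Z,\rho]+\mathcal L_t\rho+\gamma\left(\mathbb 1/d-\rho\right).\tag{1}$$

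Here $Z$ is the Zeeman Hamiltonian, $\mathcal L_t$ is the Lindblad generator of the light, and $\gamma>0$ is the rate at which atoms are replaced by unpolarized ones. For a single manifold, $Z=\omega_BF_z$ and $d=2F+1$. For an entire alkali ground state with $F=I+1/2$, we have $Z=2F\omega_BS_z$ and $d=4F$, and $\mathcal L_t$ includes the hyperfine interaction.

The polarization is $P=\langle Z\rangle/(F\omega_B)$, which for alkali atoms is the quantity $2S_z$ of Ref. [2]. Our figure of merit is the *deficit* $\varepsilon$, the long-time average of $1-P$ (its lower limit, if the average does not converge).

We begin with the $F=1\to F_e=0$ level scheme and the pump polarization of Ref. [2],

$$\hat e(t)=\cos\theta\,\hat z+ie^{i\omega t}\sin\theta\,\hat y,\tag{2}$$

at the operating point $\omega=\omega_B$. We use the relaxation term of Eq. (1) in place of the spin-destruction term of that work. Below saturation and for optically unresolved Zeeman levels, the light shift and scattering rate of the absorbing state are

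$$\delta=\frac{\Omega^2\Delta}{\Delta^2+\gamma_e^2/4},\qquad \Gamma=\frac{\Omega^2\gamma_e}{\Delta^2+\gamma_e^2/4}.$$

Here $\Omega$ is the optical coupling, $\Delta$ the laser detuning, and $\gamma_e$ the spontaneous emission rate. In the rotating frame, the dark state is

$$|D\rangle=\sqrt{1-\alpha}\,|1\rangle-\sqrt\alpha\,|0\rangle,\qquad \alpha=\frac{\sin^2\theta}{1+\cos^2\theta}.$$

For resonant light ($\Delta=0$), as in the theory of Ref. [2], the exact steady state (see Methods) satisfies

$$P\le\frac1{1+2\sqrt\eta-\eta/2}\qquad(\eta\le1)\tag{3}$$

for every intensity and modulation depth. The best deficit is asymptotically $2\sqrt\eta$, reached at $\alpha=\sqrt\eta$ and $\Gamma=4\omega_B$. More power does not help, because the broadened dark resonance then protects $|-1\rangle$ as well.

A light shift removes this saturation. We detune the laser to the red until the bright combination of $|0\rangle$ and $|1\rangle$ is Raman resonant with $|-1\rangle$. The state $|D\rangle$ remains exactly dark. Specifically, we choose

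$$\alpha=\Big(\frac{\sqrt3}{2}\eta\Big)^{2/3},\qquad \delta=-2\omega_B\cos^2\theta,\qquad \Gamma=\frac{4\sqrt{3\alpha}}{1+\alpha}\,\omega_B-2\gamma.\tag{4}$$

For all $\eta\le1$, this choice gives

$$\varepsilon\le3\alpha<2.73\,\eta^{2/3}.\tag{5}$$

The gain has a simple interpretation. The admixture of $|0\rangle$ in the dark state costs a deficit $\alpha$. Resonant light empties $|-1\rangle$ at a rate of order $\alpha\omega_B$ at most, whereas the Raman resonance does so at a rate of order $\sqrt\alpha\,\omega_B$. One therefore minimizes $\alpha+\eta/\sqrt\alpha$ instead of $\alpha+\eta/\alpha$. The pairing of a dark resonance with a light-shifted bright resonance is borrowed from cooling and state discrimination by electromagnetically induced transparency [7,8].

No other waveform improves the exponent. Suppose that a unitary $\Pi$ satisfies $\Pi Z\Pi^\dagger=-Z$, and that conjugation by $\Pi$ commutes with $\mathcal L_t$ at all times. Then every solution of Eq. (1) obeys

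$$(2\varepsilon)^{3/2}\ge(1-2\varepsilon)\,\frac{\eta}{dF}.\tag{6}$$

The reflection $x\to-x$ provides such a $\Pi$ for any number of beams along $\pm\hat x$, including repump beams. Their frequencies, intensities and polarizations may vary arbitrarily in time. The generator may also contain additional isotropic relaxation and magnetic fields along $\hat x$. The exponent persists when the excited states are retained, so optical saturation offers no escape (see Supplementary Information).

For $F=1$, Eqs. (3), (5) and (6) give the following deficits.

| $\eta$ | Resonant scheme | Detuned scheme | Any scheme |
|---|---|---|---|
| $10^{-2}$ | $\ge0.163$ | $\le0.127$ | $\ge0.010$ |
| $10^{-4}$ | $\ge1.95\times10^{-2}$ | $\le5.9\times10^{-3}$ | $\ge5.1\times10^{-4}$ |
| $10^{-6}$ | $\ge1.99\times10^{-3}$ | $\le2.8\times10^{-4}$ | $\ge2.4\times10^{-5}$ |

For reference, the 150 ms coherence time and 10 kHz Larmor frequency of Ref. [2] correspond to $\eta\approx10^{-4}$.

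Higher spins face a second obstacle. Under $\hat z$-polarized pumping on a closed $F\to F-1$ line, an atom in $|-F+1\rangle$ ends in $|F\rangle$ only with probability

$$q=(2F+1)\Big/\binom{4F}{2F}.\tag{7}$$

For $F=4$ this is $1/1430$, so almost every atom lifted out of $|-F\rangle$ falls back. We avoid this by repeating three steps:

1. A slow Raman pulse transfers $|-F\rangle$ to $|-F+1\rangle$, while $|F\rangle$ completes $k$ off-resonant Rabi cycles.
2. A fast Raman pulse maps $m\to-m$ for $|m|<F$.
3. A short resonant $\hat z$-polarized pulse pumps all atoms into $|\pm F\rangle$.

The rare outcome in Eq. (7) now becomes the failure probability. The cycle builds on the alternation of coherent transfer with optical pumping [9] and on spin control using tensor light shifts [10,11]. For every $F\ge3/2$ and integer $k\ge1$, there are finite pulse parameters for which

$$\varepsilon\le\frac1{8Fk^2}+\frac{7\pi}{4}k\eta.\tag{8}$$

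Choosing $k=\lceil(7\pi F\eta)^{-1/3}\rceil$ yields $\varepsilon\le2.95\,F^{-1/3}\eta^{2/3}+5.5\,\eta$. For an isolated closed line with $F=4$ and $\eta=10^{-4}$, the choice $k=5$ gives a mean polarization above 99.6%.

Alkali atoms have a second ground manifold, which can be used instead. Far-detuned light with the polarization (2), modulated near the hyperfine frequency, transfers all upper-manifold sublevels except $|F,F\rangle$ to the lower manifold, and a repump returns them. This is the known principle of Raman- and microwave-assisted pumping [4,12]. We show that it attains the optimal scaling $\varepsilon=O(\eta^{2/3})$ in the transverse geometry, provided that off-resonant photon scattering is negligible.

## Discussion

The continuous scheme requires the same optics as Ref. [2]. At $\eta=10^{-4}$, Eq. (4) prescribes $\theta\approx0.063$ and $\Delta\approx-6.5\gamma_e$, with 13 times the optimal resonant intensity. The gain thus comes from power that resonant pumping cannot use. The half-width of the bright resonance is 12% of $|\delta|$, which sets the tolerance on the intensity. The closed $2^3S_1\to2^3P_0$ line of metastable $^4$He has the required level structure, although in a vapor the Doppler profile must be taken into account.

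Three points delimit these results. First, the attainable values refer to ideal models. Scattering through neighboring lines, such as $F_e=4$ in cesium, adds to the deficit. Our numbers are therefore not predictions for the cell in which 65% was measured.

Second, Eq. (6) limits the time-averaged polarization, which is what matters for continuous sensing. A pulsed scheme may do better at selected instants. The bound also assumes independent atoms, so it does not cover nonlinear spin exchange [3].

Third, the prefactor remains open. Our upper and lower bounds differ asymptotically by a factor of about 11 for $F=1$, and by a factor of order $F$ for the high-spin cycle. The comparison in Eq. (3) is proved for constant parameters with $\omega=\omega_B$, whereas Eq. (6) has no such restriction.

In conclusion, the smallest deficit that transverse light can sustain scales as $(\gamma/\omega_B)^{2/3}$. For spin 1, a single detuned, polarization-modulated beam reaches this scaling.

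## Methods

### Steady state of the spin-1 model:

In the frame where $|0\rangle$ rotates at $\omega=\omega_B$, the pump couples only to

$$|b\rangle=\cos\theta\,|0\rangle+\frac{\sin\theta}{\sqrt2}\big(|1\rangle+|-1\rangle\big)=\frac{|u\rangle+\sqrt\alpha\,|-1\rangle}{\sqrt{1+\alpha}},$$

where $|u\rangle=\sqrt\alpha\,|1\rangle+\sqrt{1-\alpha}\,|0\rangle$ is orthogonal to $|D\rangle$. Let $M=|b\rangle\langle b|$. Adiabatic elimination of the excited state [1,13] gives

$$\dot\rho=-i[H,\rho]-\tfrac\Gamma2\{M,\rho\}-\gamma\rho+\tfrac13(\gamma+\Gamma\,\mathrm{tr}M\rho)\,\mathbb 1,$$

with $H=-2\omega_B|-1\rangle\langle-1|+\delta M$ up to a constant. The steady state is unique and attracting because $\gamma>0$. Both $H$ and $M$ annihilate $|D\rangle$, and the source term is proportional to the identity. Hence $\rho=(|D\rangle\langle D|+Y)/(1+N)$, where $N=\mathrm{tr}\,Y$ and $Y$ solves

$$\gamma Y+i[H,Y]+\tfrac\Gamma2\{M,Y\}=\gamma\mathbb 1$$

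on the span of $|u\rangle$ and $|-1\rangle$.

Using Pauli matrices in this basis, write $Y=(N+\mathbf v\cdot\boldsymbol\sigma)/2$, $M=(1+\boldsymbol\beta\cdot\boldsymbol\sigma)/2$ and $H=\mathbf h\cdot\boldsymbol\sigma/2+\text{const}$. With $C=\cos^2\theta=(1-\alpha)/(1+\alpha)$, we have

$$\boldsymbol\beta=\Big(\frac{2\sqrt\alpha}{1+\alpha},0,C\Big),\qquad \mathbf h=(0,0,2\omega_B)+\delta\boldsymbol\beta.$$

Define

$$\Lambda=\gamma+\frac\Gamma2,\qquad \nu=\mathbf h\cdot\boldsymbol\beta=\delta+2\omega_BC,\qquad G=|\mathbf h\times\boldsymbol\beta|=\frac{4\omega_B\sqrt\alpha}{1+\alpha}.$$

The equation for $Y$ becomes

$$\Lambda N+\tfrac\Gamma2\boldsymbol\beta\cdot\mathbf v=2\gamma,\qquad \Lambda\mathbf v-\mathbf h\times\mathbf v=-\tfrac\Gamma2N\boldsymbol\beta.$$

The vector equation is solved by

$$\mathbf v=-\frac{\Gamma N}{2\Lambda}\,\frac{\Lambda^2\boldsymbol\beta+\Lambda\,\mathbf h\times\boldsymbol\beta+\nu\mathbf h}{\Lambda^2+G^2+\nu^2}.$$

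Setting $\chi=G^2/(\Lambda^2+G^2+\nu^2)$ and $\zeta=-v_3/N$, we obtain

$$N=\frac{2\gamma\Lambda}{\Lambda^2-(1-\chi)\Gamma^2/4},\qquad \zeta=\frac\Gamma{2\Lambda}\,\frac{C\Lambda^2+\nu(2\omega_B+C\delta)}{\Lambda^2+G^2+\nu^2}.\tag{9}$$

The states $|D\rangle$, $|u\rangle$ and $|-1\rangle$ have deficits $\alpha$, $1-\alpha$ and $2$, and $\langle u|F_z|-1\rangle=0$. The exact deficit is therefore

$$\varepsilon=\frac{\alpha+\frac N2\left[3-\alpha+(1+\alpha)\zeta\right]}{1+N}.\tag{10}$$

### Resonant and detuned operation:

For $\delta=0$ we have $G^2+\nu^2=4\omega_B^2$ and $\zeta=C(1-\gamma/\Lambda)$, so

$$P=(1-\alpha)\,\frac{1-N+N\gamma/(2\Lambda)}{1+N}.$$

The denominator of $N$ in Eq. (9) equals $\gamma(\gamma+\Gamma)+\chi\Gamma^2/4$. It lies between $\gamma\Lambda$ and $\Lambda^2$, which gives $2\gamma/\Lambda\le N\le2$. Consequently,

$$P\le(1-\alpha)\frac{(1-N/2)^2}{1+N}\le\frac{1-\alpha}{1+2N}\le\frac1{1+\alpha+2N}.$$

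The middle step uses $(1-N/2)^2(1+2N)=1+N-\frac74N^2+\frac12N^3\le1+N$.

Next, $\Lambda^2+4\omega_B^2\ge4\Lambda\omega_B$ implies $\chi\le4\omega_B\alpha/\Lambda$. The same denominator is thus at most $2\Lambda(\gamma+2\omega_B\alpha)$, so $N\ge\eta/(\eta+2\alpha)$. It follows that

$$\alpha+2N\ge\alpha+\frac{\eta}{\alpha+\eta/2}\ge2\sqrt\eta-\frac\eta2,$$

which proves Eq. (3). For $\alpha=\sqrt\eta$ and $\Gamma=4\omega_B$, Eqs. (9) and (10) give $N\sim\sqrt\eta/2$ and $\varepsilon\sim2\sqrt\eta$ as $\eta\to0$.

For the parameters (4) we have $\nu=0$, $\Lambda=\sqrt3G/2$ and $\chi=4/7$. Moreover, $\gamma/\Lambda=\alpha(1+\alpha)/3<1$, so $\Gamma>0$. Since $\Gamma/2\le\Lambda$, Eq. (9) gives

$$\zeta\le\frac37,\qquad N\le\frac{2\gamma}{\Lambda\chi}=\frac76\,\alpha(1+\alpha).$$

By Eq. (10), $\varepsilon\le3\alpha$ holds whenever $N(12-23\alpha)\le14\alpha$. This condition follows from $(1+\alpha)(12-23\alpha)\le12$, proving Eq. (5).

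### Bound for arbitrary light:

The proof tracks how well the state can be distinguished from its mirror image $\bar\rho=\Pi\rho\Pi^\dagger$. That symmetric dynamics cannot increase such distinguishability is a standard principle [14]. We apply it to a Helstrom test with unequal weights [15]. For $0<\mu<1$, define

$$X=\mu\bar\rho-\rho,\qquad a=\mathrm{tr}\,X_+\in[0,\mu],$$

where $X_+$ is the positive part of $X$. Let $R$ project onto the support of $X_+$, and let $\xi(t)=1-P(t)$. We take $\mathcal L_t$ to be piecewise continuous.

The mirror image obeys Eq. (1) with $Z\to-Z$. Hence

$$\dot X=2i\mu[Z,\bar\rho]-i[Z,X]+\mathcal L_tX-\gamma X-\gamma(1-\mu)\mathbb 1/d.$$

The function $a(t)$ is locally Lipschitz, and $a(t')\ge\mathrm{tr}[R(t)X(t')]$ with equality at $t'=t$. Thus $\dot a=\mathrm{tr}(R\dot X)$ for almost every $t$.

Commutators with $X$ do not contribute to this trace, since $[R,X]=0$. Each jump operator $L$ of $\mathcal L_t$ contributes

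$$\mathrm{tr}(RLXL^\dagger)-\mathrm{tr}(LX_+L^\dagger)\le0.$$

For the first term of $\dot X$, the Robertson uncertainty relation and $\mathrm{Var}\,R\le1/4$ give

$$\big|\mathrm{tr}(\bar\rho[R,Z])\big|\le\sqrt{\mathrm{Var}\,Z}\le F\omega_B\sqrt{1-P^2}\le F\omega_B\sqrt{2\xi}.$$

Dropping the term $-\gamma a$, we arrive at

$$\dot a\le2\mu F\omega_B\sqrt{2\xi}-\frac{\gamma(1-\mu)}d\,\mathrm{tr}R.\tag{11}$$

If $R=0$, then $\rho\ge\mu\bar\rho$. Taking the expectation of the positive operator $1-Z/(F\omega_B)$ gives $\xi\ge\mu(2-\xi)$. Therefore $\mathrm{tr}R\ge1$ whenever $\xi<y\equiv2\mu/(1+\mu)$.

Let $\varepsilon_\tau$ be the mean of $\xi$ over $[0,\tau]$, and let $\phi(y)$ be the fraction of this interval during which $\xi<y$. We average Eq. (11), using $a(0)-a(\tau)\le\mu$, the concavity of the square root, and $2\mu/(1-\mu)=y/(1-y)$. For every $0<y<1$, this yields

$$\phi(y)\le\frac{\kappa y}{1-y},\qquad \kappa=\frac d\gamma\Big(F\omega_B\sqrt{2\varepsilon_\tau}+\frac1{2\tau}\Big).$$

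For $y\le y_0=1/(1+\kappa)$, it follows that $\phi(y)\le y/y_0$. Hence

$$\varepsilon_\tau=\int_0^2[1-\phi(y)]\,dy\ge\frac{y_0}2=\frac1{2(1+\kappa)}.$$

Letting $\tau\to\infty$ along a sequence with $\varepsilon_\tau\to\varepsilon$ proves Eq. (6).

## Supplementary Information

Here we derive Eqs. (7) and (8), analyze the alkali scheme, and extend the bound to include excited states.

### Branching under linear pumping:

With $\hat z$-polarized light on a closed $F\to F-1$ line, the populations decouple from the coherences and only $|\pm F\rangle$ are dark. Put $j=F+m$. The Clebsch–Gordan coefficients give probabilities for $j\to j+1$ and $j\to j-1$ in the ratio $j(j+1):(2F-j)(2F-j+1)$.

Let $p_j$ be the probability of ending in $|F\rangle$, so that $p_0=0$, $p_1=q$ and $p_{2F}=1$. Conditioning on the first step gives

$$j(j+1)(p_{j+1}-p_j)=(2F-j)(2F-j+1)(p_j-p_{j-1}),$$

and therefore

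$$p_{j+1}-p_j=\frac q{2F+1}\binom{2F-1}{j}\binom{2F+1}{j+1}.$$

Summing over $j$ with Vandermonde's identity proves Eq. (7). The number $1/q$ is a Catalan number, and $q\le1/5$ for $F\ge3/2$. By mirror symmetry, $q$ is also the probability that $|F-1\rangle$ ends in $|-F\rangle$.

### The high-spin cycle:

As $|\Delta|\to\infty$ at fixed $\delta$, scattering vanishes. Light with polarization proportional to $\hat z+if(t)\hat y$ then produces the Hamiltonian $\delta V^\dagger V$, with absorption operator $V=V_z+fW$. We normalize it so that $V_z^\dagger V_z=F^2-F_z^2$, where $F$ is the spin quantum number. The operator $W^\dagger V_z$ changes $m$ by $\pm1$. For $0\le m<F$, its elements for $m\to m+1$ and $-m\to-m-1$ are equal and nonzero.

Take $f=\delta^{-1}\sum_{0\le m<F}f_m(t)e^{-i\delta(2m+1)t}$ and pass to the interaction picture of $\delta V_z^\dagger V_z$. The resonant terms are

$$H=\omega_BF_z+\sum_{0\le m<F}\Big[g_m(t)\big(|m+1\rangle\langle m|+|-m-1\rangle\langle-m|\big)+\text{H.c.}\Big],\tag{S1}$$

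with independently adjustable $g_m\propto f_m^*$. For half-integer $F$, a constant real term in $f$ also supplies the link between $m=\pm1/2$. All other terms are either $O(1/\delta)$, or bounded and oscillating at nonzero multiples of $\delta$. One integration by parts shows that they change the propagator by $O(1/\delta)$ over any fixed interval.

In step 1, only $g_{F-1}=ge^{i\omega_Bt}$ is nonzero, with $g=\omega_B/\sqrt{4k^2-1}$. The pulse lasts $T=\pi/(2g)<\pi k/\omega_B$. The pair $(-F,-F+1)$ is resonant and is exchanged. The pair $(F,F-1)$ is detuned by $2\omega_B$, and its transition probability is

$$\frac{g^2}{g^2+\omega_B^2}\sin^2\!\Big(\sqrt{g^2+\omega_B^2}\;t\Big)=\frac{\sin^2(k\pi t/T)}{4k^2},\tag{S2}$$

which vanishes at $t=T$.

In step 2, we set $g_{F-1}=0$ and give the inner links the strengths $\frac\lambda2\sqrt{F(F-1)-m(m+1)}$. These are the matrix elements of $\lambda J_x$ for spin $F-1$ [16]. A pulse of length $\pi/\lambda$ therefore inverts the inner ladder as $\lambda\to\infty$. In step 3, we let the pulse area diverge while its duration tends to zero.

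To evaluate the deficit in this limit, we follow each atom from its last replacement. Its age $s$ has probability density $\gamma e^{-\gamma s}\le\gamma$. There are three contributions.

- A new atom remains unpolarized until the next pumping pulse, a time $T/2$ on average. This contributes at most $\gamma T/2$.
- It then begins successive cycles in $|-F\rangle$ with probabilities $q^n/2$, $n=0,1,\dots$. Its deficit during such a cycle is at most 2, which contributes at most $\gamma T/(1-q)$.
- Atoms that begin a cycle in $|F\rangle$ contribute at most $1/(8Fk^2)$, by Eq. (S2).

The sum is strictly smaller than the right side of Eq. (8). The one-cycle map contracts trace distances by a factor $e^{-\gamma T}$ or smaller, so its periodic state depends continuously on it. The diagonal phases left by the interaction picture do not affect the populations. Equation (8) therefore also holds for finite parameters sufficiently close to the limit.

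### Alkali-metal atoms:

Let $F=I+1/2\ge3/2$, in the linear Zeeman regime. We model far-detuned light with the polarization (2) by its vector light shift $g\cos(\omega t)S_x$. The repump is $\hat z$-polarized and acts only on the transition $F-1\to F_e=F$. The Raman transitions $|F,m\rangle\to|F-1,m\pm1\rangle$ have frequencies $\omega_{\rm hf}+(2m\pm1)\omega_B$.

For each $m<F$ in turn, we apply a $\pi$ pulse on an allowed transition out of $|F,m\rangle$, followed by a short, complete repump. The cycle lasts $O(1/g)$. Each tone resonantly drives at most two disjoint pairs of levels and is detuned by at least $2\omega_B$ from the transitions out of $|F,F\rangle$. Integration by parts bounds the nonresonant correction to each propagator by $O(g/\omega_B)$.

From any lower sublevel, repumping can climb to $|F-1,F-1\rangle$ and end in $|F,F\rangle$. Let $p>0$ be the smallest probability of ending there. In the limit $g\to0$, the upper-manifold populations decouple from the coherences, and every atom outside the target visits the lower manifold during a cycle.

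Let $E\ge0$ be the operator whose expectation is the probability of finishing a relaxation-free cycle outside the target. We have shown that $\|E\|\le1-p+O(g/\omega_B)$ and $\langle F,F|E|F,F\rangle=O(g^2/\omega_B^2)$. By the Cauchy–Schwarz inequality, the population $w$ outside the target changes over one cycle, for small $g$, to

$$w'\le\Big(\sqrt{\|E\|w}+O(g/\omega_B)\Big)^2+O(\gamma/g)\le\Big(1-\frac p2\Big)w+O\Big(\frac{g^2}{\omega_B^2}+\frac\gamma g\Big).$$

Hence $w=O(g^2/\omega_B^2+\gamma/g)$ at long times, and the same estimate holds within each cycle. Since $1-P\le2w$, the choice $g=\omega_B\eta^{1/3}$ gives $\varepsilon=O(\eta^{2/3})$, with a constant that depends only on the atom.

### Including the excited states:

Let $Q$ project onto the $d$ ground sublevels of a finite-dimensional atom. We take $Z$ and $\Pi$ to commute with $Q$, replace $\mathbb 1/d$ by $Q/d$ in Eq. (1), and set $P=\langle QZ\rangle/z$ with $z=F\omega_B$. The excited population then satisfies $p_e\le\xi$, and

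$$\mathrm{Var}\,Z\le\langle(z-Z)^2\rangle\le2z^2(\xi-p_e)+(z+\|Z\|)^2p_e\le4\|Z\|^2\xi.$$

The derivation of Eq. (11) now gives

$$\dot a\le4\mu\|Z\|\sqrt\xi-\frac{\gamma(1-\mu)}d\,\mathrm{tr}(RQ).$$

Suppose that $\mu\le3/8$ and $\xi<\mu/3$. Testing $X$ with the operator $Q(1-Z/z)/2$, which lies between 0 and 1, gives $a\ge\mu(1-\xi)-\xi/2>\mu/2$. Thus $\mathrm{tr}(R\bar\rho)>1/2$. The triangle inequality for the Hilbert–Schmidt norm gives

$$\sqrt{\mathrm{tr}(R\bar\rho)}\le\sqrt{\mathrm{tr}(RQ)}+\sqrt{p_e}.$$

Since $p_e<1/8$, it follows that $\mathrm{tr}(RQ)\ge1/8$.

By Markov's inequality, $\xi<\mu/3$ holds for at least a fraction $1-3\varepsilon/\mu$ of the time. Averaging the derivative of $\max(a-\mu/2,0)$ therefore yields

$$\frac{\gamma(1-\mu)}{8d}\Big(1-\frac{3\varepsilon}\mu\Big)\le4\mu\|Z\|\sqrt\varepsilon.$$

This excludes $\varepsilon=0$. For $0<\varepsilon\le1/16$, we choose $\mu=6\varepsilon$ and obtain

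$$\varepsilon^{3/2}\ge\frac{\gamma}{615\,d\,\|Z\|}.\tag{S3}$$

Since $\|Z\|$ is proportional to $\omega_B$, the exponent $2/3$ cannot be improved at any optical power.
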